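\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\es}{\varnothing}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definitionA}{Definition A}
\newtheorem*{definitionB}{Definition B}
\newtheorem*{definitionC}{Definition C}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[A short proof of the combination theorems]{A short proof of the combination theorems for geometrically finite convergence groups}
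\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the combination theorems of Traaseth and Weisman for geometrically finite convergence groups. One argument on the Bass--Serre tree covers amalgamated free products, HNN extensions, and all other finite graphs of groups. An elementary construction of fundamental sets replaces the relatively hyperbolic geometry in the original proof. We also identify a degenerate configuration of finite groups which must be excluded from the theorem on amalgams.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group of homeomorphisms of a compact metrizable space $M$ is a \textit{discrete convergence group} if its infinite sequences have the source-sink dynamics seen in Kleinian groups. It is \textit{geometrically finite} if each of its limit points is conical or bounded parabolic. Traaseth and Weisman \cite{TW} established Klein--Maskit combination theorems for such groups. Our purpose is to give a short proof of their two results:

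\begin{theoremA}
Let $G_1, G_2 < \Homeo(M)$ be discrete convergence groups in proper AFP ping-pong position with respect to the geometrically finite group $J = G_1 \cap G_2$. If $G = \langle G_1, G_2\rangle$ is a convergence group, then:
\begin{enumerate}[label=(\roman*)]
\item the natural map $G_1 *_J G_2 \to G$ is an isomorphism;
\item $G$ is a discrete convergence group;
\item each element of $G$ is loxodromic or is conjugate into $G_1$ or $G_2$;
\item geometrical finiteness of $G$ is equivalent to that of both $G_1$ and $G_2$.
\end{enumerate}
\end{theoremA}

\begin{theoremB}
Let $G_0 < \Homeo(M)$ be a discrete convergence group in HNN ping-pong position with respect to a homeomorphism $f$ and geometrically finite subgroups $J_{-1}$ and $J_1 = fJ_{-1}f^{-1}$. If $G = \langle G_0, f\rangle$ is a convergence group, then:
\begin{enumerate}[label=(\roman*)]
\item the natural map $G_0 *_f \to G$ is an isomorphism;
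\item $G$ is a discrete convergence group;
\item each element of $G$ is loxodromic or is conjugate into $G_0$;
\item geometrical finiteness of $G$ is equivalent to that of $G_0$.
\end{enumerate}
\end{theoremB}

The two ping-pong positions are recalled in Sections \ref{sec:A} and \ref{sec:B}. The hypotheses are those of \cite{TW}, apart from the word ``proper.'' Properness is used in \cite{TW} as though it were automatic, and it can fail only when $M$ is disconnected and $G_1, G_2$ are finite groups containing $J$ with index two. Whenever it does fail, conclusion (iii) is false (Remark \ref{rem:proper}). So Theorem A covers every case in which the original statement is true.

\subsection{A common generalization: graphs of groups}

Each ping-pong position amounts to an assignment of open subsets of $M$ to the oriented edges of a tree, nested in the same pattern as the half-trees. We axiomatize this in Section \ref{sec:C}, and obtain both theorems from the following one.

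\begin{theoremC}
Let a group $G$ act on a tree $T$ and on a compact metrizable space $M$, in tree ping-pong position. If the image of $G$ in $\Homeo(M)$ is a convergence group, then:
\begin{enumerate}[label=(\roman*)]
\item $G$ acts faithfully on $M$;
\item $G$ is a discrete convergence group;
\item each element of $G$ is loxodromic or fixes a vertex of $T$;
\item geometrical finiteness of $G$ is equivalent to that of all vertex stabilizers.
\end{enumerate}
\end{theoremC}

\subsection{Earlier combination theorems}

The models for these results are Maskit's theorems on Kleinian groups \cite{Mas88}, which Li--Ohshika--Wang \cite{LOW09} began to extend to higher dimensions. We keep the outline that Traaseth and Weisman adapted from Maskit: ping-pong sets can be pushed into a fixed compact set, so they contract, so new limit points are conical. Lemmas \ref{lem:nesting} and \ref{lem:contraction} are our versions of their nesting and contraction lemmas.

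Working on the Bass--Serre tree is also an established idea. Dahmani \cite{Dah03} builds the boundary of a graph of relatively hyperbolic groups from the vertex boundaries and the ends of the tree, and Dey--Kapovich \cite{DK} use the tree to combine Anosov subgroups. Ping-pong criteria for general graphs of groups appear in \cite{AAMMT} and, in convex projective geometry, in \cite{DGK}.

\subsection{Tools used in the proof}

The main technical step in \cite{TW} invokes Yaman's theorem \cite{Yam04} to produce a hyperbolic space, and then Bowditch's theory of horoballs \cite{Bow12} to study shortest representatives of double cosets. Amalgams and HNN extensions are afterwards treated separately, by means of normal forms. We use none of this. Our only outside inputs are the basic properties of Bass--Serre trees and two standard facts about parabolic and loxodromic elements (Proposition \ref{prop:tukia}).

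The geometry is replaced by Proposition \ref{prop:cocompact}, a criterion for a convergence group to act cocompactly off its limit set. We prove it by considering the points at which no group element enlarges the ball of radius $r$. This imitates the Ford domain \cite{For51} and Sullivan's use of expansion at limit points \cite{Sul85}, but compares balls by inclusion, so that any metric on $M$ will do.

The principle that fundamental domains stay away from conical points goes back to Beardon--Maskit \cite{BM74}, and Tukia \cite{Tuk98} and Bowditch \cite{Bow98} derived cocompactness on triples from conicality. The closest statement to Proposition \ref{prop:cocompact} that we know is \cite[Theorem B]{GP}. It concerns subgroups of finitely generated relatively hyperbolic groups, and is proved with Floyd metrics and a discrete Dirichlet domain.

\section{Convergence groups and cocompactness}
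\label{sec:background}

After fixing terminology, we prove the cocompactness criterion. Throughout, $(M,d)$ is a compact metric space with at least three points (as is automatic in our theorems), and $B(x,r)$ is an open ball. For $H \subset \Homeo(M)$ and $S \subset M$ we write $H(S) = \bigcup_{h\in H} hS$.

\subsection{Convergence groups}

\begin{definition}
A sequence $(g_n)$ of distinct homeomorphisms of $M$ is a \textit{convergence sequence}, with \textit{attracting point} $z_+$ and \textit{repelling point} $z_-$, if $g_n \to z_+$ uniformly on compact subsets of $M \setminus \{z_-\}$. A group $H < \Homeo(M)$ is a \textit{convergence group} if each sequence of distinct elements has a subsequence which converges in $\Homeo(M)$ or is a convergence sequence. It is a \textit{discrete convergence group} if the second alternative always occurs. In that case the attracting points of convergence sequences in $H$ form a closed invariant set $\Lambda(H)$, the \textit{limit set}.
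\end{definition}

A convergence group in which the identity is isolated is discrete, since $g_n^{-1}g_{n+1} \to 1$ whenever $(g_n)$ converges. Inverting a convergence sequence exchanges $z_+$ and $z_-$. Neither point is isolated in $M$, since $g_nx$ and $g_ny$ both tend to $z_+$ for distinct $x,y \ne z_-$. We will often locate attracting points as follows:
\begin{equation}\label{eq:locate}
\text{if $|S| \ge 2$, $C$ is closed, and $g_nS \subset C$ for all $n$, then $z_+ \in C$.}
\end{equation}

A homeomorphism $g$ is \textit{loxodromic} if $(g^n)$ is a convergence sequence with $z_+ \ne z_-$, and \textit{parabolic} if it is one with $z_+ = z_-$.

\subsection{Geometrical finiteness}

We say that $H$ acts \textit{cocompactly} on an invariant set $S$ if $S = H(K)$ for a compact $K \subset S$. For locally compact $S$ this means that $S/H$ is compact. The property passes to relatively closed invariant subsets.

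\begin{definition}
Let $H$ be a discrete convergence group. A point $x$ is \textit{conical} if some convergence sequence $(g_n)$ in $H$ satisfies $g_nx \to a \neq z_+$. (This forces $x = z_-$.) The fixed point $p$ of a parabolic element of $H$ is a \textit{parabolic point}, and it is \textit{bounded} if $\Stab_H(p)$ acts cocompactly on $\Lambda(H)\setminus\{p\}$. The group $H$ is \textit{geometrically finite} if $\Lambda(H)$ consists of conical and bounded parabolic points.
\end{definition}

\begin{proposition}\label{prop:tukia}
In a discrete convergence group:
\begin{enumerate}[label=(\roman*)]
\item every element of infinite order is parabolic or loxodromic \cite{Tuk94};
\item no parabolic point is conical \textup{(\cite{Tuk98}, \cite[Proposition 3.2]{Bow99})}.
\end{enumerate}
\end{proposition}

A bounded parabolic point stays bounded when finitely many orbits are added to the limit set. (For isometries of hyperbolic spaces, compare \cite[Section 12.3]{DSU}.)

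\begin{lemma}\label{lem:orbit}
Let $H$ be a discrete convergence group and let $O \subset M \setminus \Lambda(H)$ be finite. Then $X = \Lambda(H) \cup H(O)$ is compact. If $p$ is a bounded parabolic point, then $P = \Stab_H(p)$ acts cocompactly on $X \setminus \{p\}$.
\end{lemma}

\begin{proof}
For $o \in O$, every convergence sequence in $H$ satisfies $g_no \to z_+$. Hence $X$ is compact.

Write $\Lambda(H) \setminus \{p\} = P(K)$ with $K$ compact. If the second claim fails, there are $x_n \in X\setminus\{p\}$ with $Px_n \subset B(p,1/n)$. These orbits eventually miss $K$, and each occurs only finitely often. So after extraction $x_n = g_no$, with $o \in O$ fixed and the cosets $Pg_n$ distinct. The points $g_n^{-1}p \in \Lambda(H)$ are then distinct, and we may assume that they converge to some $w$.

Choose $y \in \Lambda(H) \setminus\{w\}$. For large $n$ we have $g_ny \ne p$, so we can change $g_n$ within $Pg_n$ to get $g_ny \in K$. Extract a convergence sequence. Its attracting point is $\lim g_no = p \notin K$, so its repelling point is $y$. Now $(g_n^{-1})$ has attracting point $y$, while $g_n^{-1}p \to w \ne y$. Thus $p$ is conical, a contradiction.
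\end{proof}

\subsection{Fundamental sets}

Fix three points of $M$, and $r_0>0$ such that no ball of radius $r_0$ contains two of them. For $0<r \le r_0$, say that a homeomorphism $g$ \textit{$r$-expands at $x$} if
\[
g^{-1}B(gx,r) \subsetneq B(x,r).
\]

\begin{lemma}\label{lem:expand}
Let $(g_n)$ be a convergence sequence, and let $x_n \in M$ satisfy $g_nx_n \to a$.
\begin{enumerate}[label=(\roman*)]
\item If $d(a,z_+) > r$, then $g_n$ $r$-expands at $x_n$ for all large $n$.
\item If $g_n$ $r$-expands at $x_n$ for all $n$, then $d(a,z_+) \ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The balls $B(g_nx_n,r)$ eventually lie in a fixed compact subset of $M\setminus\{z_+\}$. So their preimages under $g_n$ shrink to $z_-$, and in particular $x_n \to z_-$. For large $n$ these preimages are proper subsets of $B(z_-,r/2) \subset B(x_n,r)$, because $z_-$ is not isolated.

(ii) If $d(a,z_+)<r$, then $g_n^{-1}B(g_nx_n,r)$ eventually contains any given point other than $z_-$. So it eventually contains two of our three points, and cannot lie in $B(x_n,r)$.
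\end{proof}

\begin{proposition}\label{prop:cocompact}
Let $J$ be a discrete convergence group, and let $X \subset M$ be closed and $J$-invariant. Suppose that $\Stab_J(z)$ acts cocompactly on $X \setminus\{z\}$ for every non-conical point $z \in \Lambda(J)$. Then $J$ acts cocompactly on $X \setminus \Lambda(J)$.
\end{proposition}

\begin{proof}
We may assume that $Y = X \setminus \Lambda(J)$ is nonempty. Let $D_r$ be the set of points of $Y$ at which no element of $J$ $r$-expands.

\smallskip
\noindent\textit{Step 1: if $x \in Y\setminus D_r$, then $gx \in D_r$ for some $g \in J$ which $r$-expands at $x$.}
Every convergence sequence in $J$ has $g_nx \to z_+$, so by Lemma \ref{lem:expand}(ii) only finitely many $g \in J$ $r$-expand at $x$. Choose one for which $g^{-1}B(gx,r)$ is minimal under inclusion. If some $h \in J$ $r$-expanded at $gx$, then $(hg)^{-1}B(hgx,r) \subsetneq g^{-1}B(gx,r)$ would contradict minimality.

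\smallskip
\noindent\textit{Step 2: if $s<r$, then $D_s \subset F(D_r)$ for a finite set $F \subset J$.}
By Step 1, it suffices to show that only finitely many elements of $J$ $r$-expand at some point of $D_s$. Otherwise there are a convergence sequence $(g_n)$ and points $x_n \in D_s$ such that $g_n$ $r$-expands at $x_n$ and $g_nx_n$ converges to some $a$. Lemma \ref{lem:expand}(ii) gives $d(a,z_+) \ge r > s$. By Lemma \ref{lem:expand}(i), $g_n$ eventually $s$-expands at $x_n$, contrary to $x_n \in D_s$.

\smallskip
\noindent\textit{Step 3: for each $z \in \Lambda(J)$ there is $\delta>0$ such that $Jz \cap \ol{D_r} = \es$ whenever $r<\delta$.}
We first find $\delta>0$ with the following property. For any sequence $y_n \to z$ with $y_n \in Y$, there is, after extraction, a convergence sequence $(g_n)$ in $J$ with
\[
g_ny_n \to a \quad\text{and}\quad d(a,z_+) \ge \delta.
\]

If $z$ is conical, fix $(g_n)$ with $g_nz \to a \ne z_+$, and let $\delta = d(a,z_+)$. Each $g_n$ is continuous, so replacing $(y_n)$ by a sufficiently fast subsequence gives $g_ny_n \to a$.

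If $z$ is not conical, write $X \setminus\{z\} = \Stab_J(z)(K)$ with $K$ compact, and let $\delta = d(z,K)$. Choose $g_n$ fixing $z$ with $g_ny_n \in K$. No element occurs infinitely often, since $y_n \to z \notin K$. So we may assume that $(g_n)$ is a convergence sequence and that $g_ny_n \to a \in K$. As $g_nz = z$ and $z$ is not conical, $z_+=z$, and the property holds.

Now suppose that $r<\delta$, and that points $x_n \in D_r$ converge to $hz$ with $h \in J$. Apply the property to $y_n = h^{-1}x_n$. The sequence $(g_nh^{-1})$ has the same attracting point as $(g_n)$, so by Lemma \ref{lem:expand}(i) it eventually $r$-expands at $x_n$. This is a contradiction.

\smallskip
\noindent\textit{Conclusion.}
Let $Z_m = \ol{D_{r_0/m}} \cap \Lambda(J)$. By Step 2, $Z_{m+1} \subset F_m(Z_m)$ for finite sets $F_m \subset J$. Suppose that no $Z_m$ is empty. Working downwards from a point of $Z_m$, we find chains $z_1, \dots, z_m$ of every length with $z_i \in Z_i$ and $z_{i+1} \in F_iz_i$. These are closed conditions, so by compactness there is an infinite chain. It lies in a single orbit, which contradicts Step 3. Hence for some $r$ the compact set $\ol{D_r}$ lies in $Y$, and by Step 1 its translates cover $Y$.
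\end{proof}

\begin{remark}
Taking $X=M$, we see that if all limit points of $J$ are conical, then $J$ acts cocompactly on $M \setminus \Lambda(J)$. For hyperbolic groups whose limit set is a copy of the Gromov boundary, Kapovich and Leeb \cite[Section 10.2]{KL} discuss this statement as the Ha\"issinsky--Tukia conjecture, and prove it under a connectedness hypothesis.
\end{remark}

\section{Combinatorial group theory: trees}
\label{sec:trees}

The facts in this section can be found in \cite[Chapter I]{Ser80}. Edges are oriented, and $\bar e$ is the reverse of $e$. An edge $c$ \textit{follows} $e$ if $c \ne \bar e$ and $c$ leaves the vertex at which $e$ ends. We write $c<e$ for the transitive closure of this relation. In a tree it is a partial order, with these properties:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $c<e$ if and only if $\bar e<\bar c$.
\item\label{T2} For any edges $c$ and $e$, one of $c, \bar c$ is less than or equal to one of $e, \bar e$.
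\item\label{T3} Only finitely many edges lie between two given edges.
\end{enumerate}
If a group acts without inversions, an element $g$ fixing no vertex translates along a line, so $ge<e$ for some edge $e$.

The amalgam $G_1 *_J G_2$ acts without inversions on a tree with two orbits of vertices, represented by $v_1,v_2$, and two orbits of edges, represented by $e_1$ and $e_2 = \bar e_1$. The edge $e_i$ leaves $v_i$. The stabilizers of $v_i$ and $e_i$ are $G_i$ and $J$.

The HNN extension
\[
G_0*_f = \langle G_0, t \mid tjt^{-1} = fjf^{-1} \text{ for } j \in J_{-1}\rangle
\]
acts without inversions on a tree with one orbit of vertices, represented by $v_0$, and two orbits of edges, represented by $e_1$ and $e_{-1}$. Both edges leave $v_0$, and $\bar e_i = t^ie_{-i}$. The stabilizers of $v_0$ and $e_i$ are $G_0$ and $J_i$.

\section{Theorem C}
\label{sec:C}

\begin{definitionC}[Tree ping-pong position]
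Let $G$ act by homeomorphisms on $M$, and without inversions on a tree $T$, with a finite nonzero number of orbits of edges. Assume that each vertex stabilizer $G_v$ acts faithfully on $M$ as a discrete convergence group, and that each edge stabilizer $G_e$ is geometrically finite. Write $\Lambda_v$ and $\Lambda_e$ for their limit sets. The actions are in \textit{tree ping-pong position} if there are open sets $U_e \subset M$, with $gU_e = U_{ge}$ for all $g \in G$, such that for every edge $e$:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $U_e \cap U_{\bar e} = \es$;
\item\label{C2} $\ol{U_c} \subset U_e$ whenever $c$ follows $e$;
\item\label{C3} $\Lambda_v \setminus \Lambda_e \subset U_e$, where $e$ ends at $v$;
\item\label{C4} $U_c \ne U_e$ for some $c<e$.
\end{enumerate}
\end{definitionC}

We assume the hypotheses of Theorem C for the whole section. Condition \ref{C2} extends to all $c<e$. By \ref{C4}, at least two edges leave each vertex, and each $U_e$ begins an infinite strictly decreasing chain of sets. In particular $U_e$ is infinite.

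\begin{proof}[Proof of (i)--(iii) in Theorem C]
Fix an edge $e$. By \ref{C4} we can choose $c<e$ and $c'<\bar e$, and points
\[
x \in U_c, \quad y \in U_e \setminus U_c, \qquad x' \in U_{c'}, \quad y' \in U_{\bar e}\setminus U_{c'}.
\]
Let $E$ be the set of edges $b$ with $x,y \in U_b$ and $x',y' \in U_{\bar b}$. For $b \in E$ we have $x \in U_b\cap U_c$ and $x' \in U_{\bar b}\cap U_{\bar c}$, so \ref{C1} rules out $b \le \bar c$ and $\bar b \le c$. The point $y$ rules out $b \le c$. Hence $c<b$, by \ref{T1} and \ref{T2}. Symmetrically $c'<\bar b$. Thus all of $E$ lies between $c$ and the reverse of $c'$, and so $E$ is a finite totally ordered set. It contains $e$.

(i) An element acting trivially on $M$ permutes $E$ and preserves its order. So it lies in $G_e$, which acts faithfully.

(ii) If $g \in G$ is close enough to the identity, then $g^{-1}e \in E$. So a neighborhood of the identity in $G$ lies in finitely many cosets of the discrete convergence group $G_e$. No sequence of distinct elements in such a coset converges, and therefore the identity is isolated.

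(iii) If $g$ fixes no vertex, then $gb<b$ for some edge $b$. So $g$ has infinite order, and $(g^n)$ is a convergence sequence. Since $g^nU_b \subset \ol{U_{gb}} \subset U_b$ for $n \geq 1$, we have $z_+ \in U_b$ by \eqref{eq:locate}. Likewise $g^{-1}\bar b<\bar b$ gives $z_- \in U_{\bar b}$. Hence $z_+\neq z_-$.
\end{proof}

\subsection{Limit sets of the stabilizers}

\begin{lemma}\label{lem:position}
Let $c$ be an edge leaving a vertex $v$.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda_v \cap \ol{U_c} = \Lambda_c$ and $\Lambda_v \cap U_c = \es$.
\item If $p \in \Lambda_v$ then $\Stab_G(p) \le G_v$. If $p \in \Lambda_c$ then $\Stab_G(p) \le G_c$.
\item A point of $\Lambda_v$ which is bounded parabolic for $G$ is bounded parabolic for $G_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:locate}, $\Lambda_c \subset \ol{U_c}\cap\ol{U_{\bar c}}$, so $\Lambda_c$ misses $U_c$. By \ref{C3} the rest of $\Lambda_v$ lies in $U_{\bar c}$, which misses $\ol{U_c}$.

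(ii) Suppose $p \in \Lambda_v \cap \Lambda_w$ with $w \ne v$, and let $c_1,\dots,c_k$ be the geodesic from $v$ to $w$. Then $p \in \ol{U_{c_k}}$ by \ref{C3} and (i), and $p \notin U_{c_1}$ by (i). So $k=1$. Thus the vertices $w$ with $p \in \Lambda_w$ are pairwise adjacent, and there are at most two of them. The group $\Stab_G(p)$ permutes them without inversions, so it fixes each one.

(iii) The two stabilizers agree by (ii), and $\Lambda_v$ is a closed invariant subset of $\Lambda(G)$.
\end{proof}

The edges leaving a vertex $v$ form finitely many $G_v$-orbits. Pick a point of $U_c$ for one edge $c$ in each orbit, call the set of these points $O_v$, and let
\[
X_v = \Lambda_v \cup G_v(O_v).
\]
This set meets $U_c$ for every edge $c$ leaving $v$. Since $O_v$ misses $\Lambda_v$, Lemma \ref{lem:orbit} applies to it.

It remains to prove part (iv) of the theorem. So from now on we assume:
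\begin{equation}\label{eq:standing}
\text{either $G$ is geometrically finite, or every $G_v$ is.}
\end{equation}

\begin{lemma}\label{lem:edge}
If $v$ is an endpoint of $e$, then $G_e$ acts cocompactly on $X_v \setminus \Lambda_e$.
\end{lemma}

\begin{proof}
A point $p \in \Lambda_e$ which is not conical for $G_e$ is parabolic, so it is conical for neither $G_v$ nor $G$. By \eqref{eq:standing} and Lemma \ref{lem:position}(iii), it is bounded parabolic for $G_v$. Its stabilizer lies in $G_e$ by Lemma \ref{lem:position}(ii), and acts cocompactly on $X_v\setminus\{p\}$ by Lemma \ref{lem:orbit}. Now apply Proposition \ref{prop:cocompact}.
\end{proof}

\subsection{Tree ping-pong and contraction}

For $S \subset X_v$, define the \textit{filling} of $S$ at $v$ by
\[
\widehat S = S \cup \bigcup \{\ol{U_c} : c \text{ leaves } v \text{ and } U_c \cap S \ne \es\}.
\]
Filling commutes with unions and with the action of $G_v$.

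\begin{lemma}\label{lem:filling}
The filling of a compact set $S \subset X_v$ is compact.
\end{lemma}

\begin{proof}
It suffices to show that any sequence of distinct edges $c_n$ leaving $v$ has a subsequence with $\diam U_{c_n} \to 0$. Indeed, every sequence in $\widehat S$ then has a subsequence which either stays in a single $\ol{U_c} \subset \widehat S$ or approaches $S$.

After extraction, $c_n = g_nc$ with $c$ fixed and $g_n \in G_v$. Fix $o \in O_v$. By Lemma \ref{lem:edge}, we can change $g_n$ within $g_nG_c$ so that $g_n^{-1}o$ stays in a compact set disjoint from $\Lambda_c$. Extract a convergence sequence. Its repelling point is $\lim g_n^{-1}o \in \Lambda_v \setminus \Lambda_c$, which lies outside $\ol{U_c}$. So the sets $g_n\ol{U_c}$ shrink to a point.
\end{proof}

For an edge $e$ ending at $v$, let $X_e = X_v \setminus U_{\bar e}$, and let $Y_e$ be its filling at $v$. Both sets are compact and $G_e$-invariant, and
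\begin{equation}\label{eq:Y}
Y_e \;=\; \Lambda_v \cup \bigcup_{c \text{ follows } e} \ol{U_c} \;\subset\; U_e \cup \Lambda_e \;\subset\; \ol{U_e}.
\end{equation}

\begin{lemma}\label{lem:nesting}
For each edge $e$ there is a compact set $C_e \subset U_e$ such that, whenever $c<e$, some $j \in G_e$ satisfies $jU_c \subset C_e$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:edge}, $X_e \setminus \Lambda_e = G_e(K)$ with $K$ compact. Let $C_e = \widehat K$, a compact subset of $U_e$. It is enough to treat an edge $c$ which follows $e$. Then $U_c$ meets $X_e \setminus \Lambda_e$, so $jU_c = U_{jc}$ meets $K$ for some $j \in G_e$. Hence $jU_c \subset \widehat K$.
\end{proof}

\begin{lemma}[Contraction]\label{lem:contraction}
Let $e_1,e_2,\dots$ be distinct edges, all less than an edge $e_0$. Then $\diam U_{e_n} \to 0$ along a subsequence, and any point of $\bigcap_n \ol{U_{e_n}}$ is conical for $G$.
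\end{lemma}

\begin{proof}
After extraction, $e_n = g_ne$ with $e$ fixed. Then $g_n^{-1}\bar e_0<\bar e$. By Lemma \ref{lem:nesting}, we can change $g_n$ within $g_nG_e$ so that $g_n^{-1}U_{\bar e_0} \subset C_{\bar e}$. Extract a convergence sequence. Applying \eqref{eq:locate} to $(g_n^{-1})$ gives $z_- \in C_{\bar e} \subset U_{\bar e}$, so $z_- \notin \ol{U_e}$. Hence the sets $\ol{U_{e_n}} = g_n\ol{U_e}$ shrink to a point.

If $x$ lies in all of these sets, then a subsequence of $(g_n^{-1}x)$ converges in $\ol{U_e}$. Its limit differs from $z_-$, the attracting point of $(g_n^{-1})$. So $x$ is conical.
\end{proof}

\subsection{Geometrical finiteness of the whole group}

\begin{lemma}\label{lem:cover}
For every edge $e$ we have $\Lambda(G) \subset Y_e \cup Y_{\bar e}$.
\end{lemma}

\begin{proof}
Let $(g_n)$ be a convergence sequence in $G$. If infinitely many terms lie in $G_e$, then $z_+ \in \Lambda_e \subset Y_e$. On the other hand, by \ref{T2} and \eqref{eq:Y}, each $g \notin G_e$ maps $U_e$ or $U_{\bar e}$ into the closed set $Y_e \cup Y_{\bar e}$. So in the remaining case we can apply \eqref{eq:locate} to a subsequence.
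\end{proof}

\begin{proposition}\label{prop:up}
Geometrical finiteness of all the groups $G_v$ implies that of $G$.
\end{proposition}

\begin{proof}
Let $x \in \Lambda(G)$, and suppose first that $x$ lies in no $\Lambda_v$. By Lemma \ref{lem:cover}, $x \in \ol{U_{e_0}}$ for some edge $e_0$. Whenever $x \in \ol{U_e}$, we have $x \notin Y_{\bar e}$ by \eqref{eq:Y}. Hence $x \in Y_e$, and so $x \in \ol{U_c}$ for an edge $c$ following $e$. This produces edges $e_0>e_1>\cdots$ with $x \in \bigcap_n\ol{U_{e_n}}$, and $x$ is conical by Lemma \ref{lem:contraction}.

Now suppose that $x \in \Lambda_v$ is not conical for $G$. Then $x$ is bounded parabolic for each vertex group whose limit set contains it. By Lemma \ref{lem:position}(ii), its stabilizer in each of them is $P = \Stab_G(x)$. We must show that $P$ acts cocompactly on $\Lambda(G)\setminus\{x\}$.

\smallskip
\noindent\textit{Case 1: $x$ lies in no $\Lambda_e$.}
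By Lemma \ref{lem:orbit}, $X_v \setminus\{x\} = P(K)$ with $K$ compact. By Lemma \ref{lem:position}(i), $x \notin \ol{U_c}$ for every $c$ leaving $v$, so filling gives $\widehat{X_v}\setminus\{x\} = P(\widehat K)$. This suffices, because $\Lambda(G) \subset Y_e \cup Y_{\bar e} \subset \widehat{X_v}$ for any edge $e$ ending at $v$.

\smallskip
\noindent\textit{Case 2: $x \in \Lambda_e$ for some $e$.}
Here $P \le G_e$ preserves $X_e$, so Lemma \ref{lem:orbit} gives $X_e\setminus\{x\} = P(K)$ with $K$ compact. Since $x \notin U_e$, filling gives $Y_e \setminus\{x\} = P(\widehat K)$. The same applies to $\bar e$, and Lemma \ref{lem:cover} finishes the proof.
\end{proof}

\subsection{Geometrical finiteness of the vertex groups}

The converse completes the proof of Theorem C.

\begin{proposition}\label{prop:down}
Geometrical finiteness of $G$ implies that of every $G_v$.
\end{proposition}

\begin{proof}
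By Lemma \ref{lem:position}(iii), we only need to consider a point $x \in \Lambda_v$ which is conical for $G$. Let $(g_n)$ be a convergence sequence with $g_nx \to a \ne z_+$. If a subsequence lies in a single coset $hG_v$, then $(h^{-1}g_n)$ shows that $x$ is conical for $G_v$.

Otherwise we may assume that the vertices $g_nv$ are distinct. After a further extraction, there are an edge $e_0$ and edges $e_n<e_0$ ending at $g_nv$. Each $g_n^{-1}e_n$ ends at $v$, so it is followed by at least one of any two edges leaving $v$. We may therefore assume that a single edge $c$ follows every $g_n^{-1}e_n$. By \eqref{eq:Y},
\[
g_n(\{x\} \cup U_c) \subset \ol{U_{e_n}}.
\]
Take $y \in U_c \setminus\{z_-\}$. Lemma \ref{lem:contraction} gives $d(g_nx,g_ny) \to 0$ along a subsequence. Hence $a = z_+$, a contradiction.
\end{proof}

\section{Theorem A}
\label{sec:A}

\begin{definitionA}[AFP ping-pong position]
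Let $G_1,G_2 < \Homeo(M)$ be discrete convergence groups whose intersection $J$ is geometrically finite and equal to neither of them. Following \cite{TW}, they are in \textit{AFP ping-pong position} if there are closed $J$-invariant sets $B_1,B_2$, whose interiors are nonempty and disjoint, such that for $i=1,2$:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $gB_i \subset \Int B_{3-i}$ for all $g \in G_i \setminus J$;
\item\label{A2} $\Lambda(G_i)\setminus\Lambda(J) \subset \Int B_{3-i}$.
\end{enumerate}
We call the position \textit{proper} if $gB_i \ne B_{3-i}$ for at least one $i$ and one $g \in G_i \setminus J$.
\end{definitionA}

\begin{proof}[Proof of Theorem A]
The abstract amalgam $G_1 *_J G_2$ acts on $M$ and on the tree of Section \ref{sec:trees}. For $\gamma$ in this group, set $U_{\gamma e_i} = \gamma\Int B_i$. This is well defined because $B_i$ is $J$-invariant, and \ref{C1} holds by assumption. The edge $e_{3-i}$ ends at $v_i$, and is followed exactly by the edges $ge_i$ with $g \in G_i\setminus J$. So \ref{A1} gives \ref{C2}, and \ref{A2} gives \ref{C3}.

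If \ref{C4} fails for an edge, it also fails for the edges following it, which lie in the other orbit. So it fails for both $e_1$ and $e_2$. Then $g\Int B_i = \Int B_{3-i} \supset gB_i$ for both $i$ and all $g \in G_i\setminus J$. Hence both sets $B_i$ are open and $gB_i = B_{3-i}$, contrary to properness.

Thus Theorem C applies. The vertex stabilizers are the conjugates of $G_1$ and $G_2$, so its four conclusions are those of Theorem A.
\end{proof}

\begin{remark}\label{rem:proper}
Suppose that the position is not proper. Then $B_1$ and $B_2$ are disjoint clopen sets, exchanged by every element of $(G_1 \cup G_2) \setminus J$. So $J$ has index two in each $G_i$, and is normal in $G$. No convergence sequence preserves both $B_1$ and $B_2$: whichever set misses $z_+$ would equal $\{z_-\}$, and $z_-$ is not isolated. Therefore $J$ is finite, and for $g_i \in G_i\setminus J$ the product $g_1g_2$ is not loxodromic.

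If $g_1g_2$ were conjugate into $G_1$ or $G_2$, then, as it preserves $B_1$, it would lie in $J$. This would give $g_1 \in G_1 \cap G_2 = J$. So conclusion (iii) fails in every improper position.

Improper positions do exist. Take $M = \{1,2,3,4\}$, $B_1 = \{1,2\}$, $B_2 = \{3,4\}$, $G_1 = \langle(13)(24)\rangle$ and $G_2 = \langle(14)(23)\rangle$. Here $G$ is finite, so (i) fails as well.
\end{remark}

\section{Theorem B}
\label{sec:B}

\begin{definitionB}[HNN ping-pong position]
Let $G_0 < \Homeo(M)$ be a discrete convergence group with geometrically finite subgroups $J_1$ and $J_{-1}$. Let $f$ generate an infinite discrete convergence group, with $fJ_{-1}f^{-1} = J_1$. Following \cite{TW}, $G_0$ is in \textit{HNN ping-pong position} if there are closed sets $B_1,B_{-1}$ with nonempty interiors such that, for $i,k \in \{\pm1\}$:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $B_i$ is $J_i$-invariant, and $gB_k \cap B_i = \es$ for $g \in G_0$ unless $k=i$ and $g \in J_i$;
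\item\label{B2} $f(M\setminus B_{-1}) = \Int B_1$;
\item\label{B3} $\Lambda(G_0) \cap B_i = \Lambda(J_i)$;
\item\label{B4} $G_0(B_1\cup B_{-1}) \ne M$.
\end{enumerate}
\end{definitionB}

\begin{proof}[Proof of Theorem B]
The abstract extension $G_0*_f$ acts on the tree of Section \ref{sec:trees}, and on $M$ with $t$ acting as $f$. Again set $U_{\gamma e_i} = \gamma\Int B_i$. Since $\bar e_i = t^ie_{-i}$, condition \ref{B2} shows that $U_{\bar e_{-1}} = M\setminus B_{-1}$, and that $U_{\bar e_1}$ is the interior of $fB_{-1} = M\setminus\Int B_1$. So for both values of $i$,
\[
M\setminus B_i \;\subset\; U_{\bar e_i} \;\subset\; M \setminus \Int B_i.
\]

Every edge is a translate of some $\bar e_i$, so we check Definition C for these two edges. The right-hand inclusion is \ref{C1}. The edges following $\bar e_i$ are the edges $ge_k \ne e_i$ with $g \in G_0$, and for these \ref{B1} gives $gB_k \subset M\setminus B_i$. This proves \ref{C2}. Similarly \ref{B3} gives $\Lambda(G_0)\setminus\Lambda(J_i) \subset M\setminus B_i$, which proves \ref{C3}. Finally, $e_{-i}$ follows $\bar e_i$, and by \ref{B4} there is a point outside $B_1\cup B_{-1}$. It lies in $U_{\bar e_i}\setminus U_{e_{-i}}$, which proves \ref{C4}.

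The vertex stabilizers are the conjugates of $G_0$, so Theorem C gives Theorem B.
\end{proof}

\end{document}
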